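# Chaos and flutter of a hinged–free plate in a steady wind

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the suspension bridge model of Bonheure, Gazzola, Lasiecka and Webster, a damped extensible plate in a constant wind, is chaotic. For every geometry, prestress and damping, and every sufficiently strong wind, its global attractor contains a horseshoe and infinitely many periodic orbits. The topological entropy tends to infinity with the wind speed. Chaos also occurs in every nonzero wind if the damping is small. For small damping we determine the onset of flutter up to a constant factor and the onset of chaos up to a logarithm. The number of limit cycles that are stable in the full energy space tends to infinity as the damping vanishes. The proofs use neither modal truncation nor computer assistance.

## 1. Introduction

On the rectangle $(0,\pi)\times(-\ell,\ell)$ consider

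$$
\begin{cases}
u_{tt}+ku_t+\Delta^2u+\big(P-S\|u_x\|^2\big)u_{xx}=\alpha u_y,\\
u=u_{xx}=0 & (x=0,\pi),\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0 & (y=\pm\ell).
\end{cases}\tag{1}
$$

Here $\|\cdot\|$ is the $L^2$ norm, $S>0$ and $0<\sigma<1$. The damping is $k>0$, the prestress is $P\in\mathbb R$, and $\alpha$ is proportional to the wind speed. This is the model of [1] with zero static load. It generates a semiflow $\mathcal S_t$ on $\mathcal H=H^2_*\times L^2$, where $H^2_*$ consists of the $H^2$ functions vanishing at $x=0,\pi$. The semiflow has a compact, finite-dimensional global attractor $\mathcal A$ [1, Theorem 3.1].

Such models are meant to describe flutter, that is, oscillation sustained by a steady flow. The basic question is whether $\mathcal A$ contains periodic or chaotic motion.

### Previous results

Let $P_*>0$ be the first eigenvalue of $\Delta^2$ with these boundary conditions. For $0\le P<P_*$ and small $k$, all solutions decay if $|\alpha|\le ck$ [1, Lemma 4.3]. For large $|\alpha|$, a partly numerical argument gives several equilibria and solutions converging to them [1, Theorem 3.6]. Attractors were later constructed for a fish-bone version [2] and for nonlinear damping [3]. In [3] chaos is described as a possibility. For the same plate without the wind term, modal instability was proved in [4], and periodic responses to periodic forcing were studied in [5].

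For the related problem of panel flutter, small periodic solutions are known from local bifurcation theory, through the work of Holmes and Marsden [6] and Kulikov [7]. Chaotic flutter has been observed numerically since Dowell [8]; see also [9, 10]. Chaos has been proved for buckled beams that are periodically forced [11, 12] or undamped [13]. I know of no earlier proof of chaos for a damped autonomous aeroelastic PDE, and none of a nonconstant periodic solution of (1).

### New results

By a *horseshoe* we mean a compact set $K$ and a continuous function $\tau:K\to(0,\infty)$ with the following properties:

- The map $\Pi z=\mathcal S_{\tau(z)}z$ is a homeomorphism of $K$.
- A continuous surjection $K\to\{0,1\}^{\mathbb Z}$ intertwines $\Pi$ with the shift.
- Every periodic sequence has a periodic preimage of the same period.

**Theorem 1 (chaos).** There is $c=c(\ell,\sigma,P)>0$ such that, if $\alpha\ne0$ and

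$$
0<k\le c\,\frac{\min(|\alpha|,|\alpha|^{2/3})}{\log(2+1/|\alpha|)},
$$

then $\mathcal A$ contains a horseshoe and infinitely many periodic orbits, and

$$
h_{\rm top}(\mathcal S_1|_{\mathcal A})\ge c\,\frac{1+|\alpha|^{2/3}}{\log(2+1/|\alpha|)} .
$$

In particular, for any fixed $k,P,S,\ell,\sigma$, equation (1) is chaotic for all sufficiently large $|\alpha|$.

**Theorem 2 (flutter).** Let $\alpha\neq0$.

(a) There is $c=c(\ell,\sigma,P)>0$ such that (1) has a nonconstant periodic solution whenever $0<k\le c\min(|\alpha|,|\alpha|^{2/3})$.

(b) For every $N$ and all sufficiently small $k>0$, there are at least $N$ distinct nonconstant periodic orbits, each of which attracts a neighbourhood in $\mathcal H$ exponentially.

Suppose $0\le P<P_*$ and $k$ is small. Combined with the decay result of [1], the theorems show that periodic motion first occurs at $|\alpha|\asymp k$. Positive entropy first occurs between $|\alpha|=ck$ and $|\alpha|=Ck\log(1/k)$. At these speeds the flat state is still the only equilibrium [1, Theorem 3.2]. It also follows that the constant in the stability condition $\alpha^2/k\le q$ of [1, Theorem 3.3] must tend to zero with $k$.

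We do not claim that the horseshoe is attracting, or that the exponent $2/3$ is optimal.

### Method

The wind makes the eigenfunctions of the linear part non-orthogonal. Two of them carry an exactly invariant four-dimensional subsystem, which is a perturbation of Garnier's integrable system [14]. Its homoclinic orbits are bursts of one mode over a periodic oscillation of the other.

The usual Melnikov criterion fails, because the Melnikov function is strictly positive. Symmetric pairs of bursts do return to the periodic oscillation, but the wind does no net work on them. We construct groups of four bursts on which the work changes sign as the energy varies. This traps the energy in an interval despite the damping.

The argument uses the ideas of the separatrix map [15], multi-pulse Melnikov theory [16] and covering relations [17]. The versions we need are proved below.

## 2. The spectrum and the invariant subsystems

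By the reflection $y\mapsto-y$ we may assume $\alpha>0$. The operator $\mathcal L=\Delta^2-\alpha\partial_y$ maps $\psi(y)\sin mx$ to $(L_m\psi)\sin mx$, where

$$
L_m\psi=(\partial_y^2-m^2)^2\psi-\alpha\psi',\qquad \psi''-\sigma m^2\psi=\psi'''-(2-\sigma)m^2\psi'=0\ \text{ at }\pm\ell .
$$

For $\alpha=0$ this operator is self-adjoint, with quadratic form

$$
\mathfrak a_m(\psi)=\|\psi''\|^2+m^4\|\psi\|^2-2\sigma m^2\operatorname{Re}(\psi'',\psi)+2(1-\sigma)m^2\|\psi'\|^2 .
$$

Hence real eigenpairs $(\lambda,\psi)$ and $(\tilde\lambda,\tilde\psi)$ of $L_m$ satisfy

$$
(\tilde\lambda-\lambda)(\psi,\tilde\psi)=\alpha\int_{-\ell}^{\ell}(\psi'\tilde\psi-\psi\tilde\psi')\,dy. \tag{2}
$$

**Lemma 3.** Put $\delta_j=j^{-2}+\alpha j^{-3}$. Implied constants and smallness conditions below depend only on $\ell,\sigma$.

(a) There is $C_\alpha$ such that all eigenvalues of all $L_m$ satisfy $\operatorname{Re}\lambda\ge-C_\alpha$ and $|\operatorname{Im}\lambda|\le C_\alpha m$.

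(b) If $\delta_j$ is small, $L_1$ has a real, algebraically simple eigenvalue $\lambda_j=n_j^4$ with $2\ell n_j=(j+\frac12)\pi(1+O(\delta_j))$. For fixed $\alpha$, these are all but finitely many of its eigenvalues.

(c) Suppose that $j<l\le3j$, that $l-j$ is odd, and that $j\delta_j/(l-j)$ is small. Then the normalized real eigenfunctions satisfy

$$
|(\psi_j,\psi_l)|\asymp\frac{\alpha(1+\alpha j^{-2})}{j^2(l-j)^2}.
$$

*Proof.* Write $\lambda=n^4$, and suppose that $\operatorname{Re}n>0$, $|\operatorname{Im}n|\le1$, and $\delta=m^2|n|^{-2}+\alpha|n|^{-3}$ is small. The function $e^{n\zeta y}$ solves the differential equation when

$$
(\zeta^2-m^2n^{-2})^2-\alpha n^{-3}\zeta=1 .
$$

The roots are analytic in the two small parameters, and $(\zeta_1,\dots,\zeta_4)=(i,-i,-1,1)+O(\delta)$. For real $n$ we have $\zeta_2=\bar\zeta_1$. Since $\operatorname{Re}\zeta_1$ then vanishes at $\alpha=0$, implicit differentiation gives

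$$
\operatorname{Re}\zeta_1=-\tfrac14\alpha n^{-3}(1+O(\delta)).
$$

Put $D=e^{\ell n(\zeta_1+\zeta_2)}$ and $\Phi=-i\ell n(\zeta_1-\zeta_2)$. The function $\Phi$ is real for real $n$, and both $\Phi/n$ and $d\Phi/dn$ equal $2\ell(1+O(\delta))$. Write

$$
\psi=\sum_{p\le3}c_pe^{n\zeta_p(y+\ell)}+Dc_4e^{n\zeta_4(y-\ell)}. \tag{3}
$$

Divide the boundary conditions by $n^2$ or $n^3$, and those at $y=\ell$ also by $D$. Up to errors $O(\delta)$ in the coefficients, they become

$$
c_1+c_2=c_3=i(c_2-c_1),\qquad c_1e^{i\Phi}+c_2e^{-i\Phi}=c_4=i(c_1e^{i\Phi}-c_2e^{-i\Phi}).
$$

The characteristic determinant is therefore a constant multiple of $\cos\Phi+O(\delta)$. By Rouché's theorem it has one simple zero near each solution of $\Phi=(j+\frac12)\pi$, and no other zeros. These zeros are real, because the spectrum is invariant under conjugation. The corresponding coefficients are

$$
(c_1,c_2,c_3,c_4)=\big(\tfrac{1+i}2,\tfrac{1-i}2,1,(-1)^{j+1}\big)+O(\delta). \tag{4}
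$$

Any normalized eigenfunction satisfies $\lambda=\mathfrak a_m(\psi)-\alpha(\psi',\psi)$ and $\|\psi'\|\le C\mathfrak a_m(\psi)^{1/4}$. Hence $\operatorname{Re}\lambda\ge-C_\alpha$ and $|\operatorname{Im}\lambda|\le C_\alpha(1+|\lambda|)^{1/4}$. An eigenvalue with $|\lambda|/m^4$ large, depending on $\alpha$, thus lies in the region just considered and is real. This proves (a) and (b).

For (c), take real eigenfunctions normalized as in (3)–(4). The oscillating part decays at a rate $\asymp\alpha j^{-2}\ll j$, and the two boundary layers have squared norm $O(1/j)$. So both squared norms are $\asymp(1+\alpha j^{-2})^{-1}$.

Let $r=n_l/n_j$, so that $r-1\asymp(l-j)/j$. For two exponentials $e^{\nu y}$ and $e^{\tilde\nu y}$, the integrand of (2) has the primitive $\frac{\nu-\tilde\nu}{\nu+\tilde\nu}e^{(\nu+\tilde\nu)y}$. Up to an error $O(\delta_j(r-1)^{-2})$, the endpoint $-\ell$ therefore contributes

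$$
\sum_{p,p'\le3}c_pc_{p'}\frac{r\zeta_{p'}-\zeta_p}{r\zeta_{p'}+\zeta_p}=4\,\frac{r^4+1}{r^4-1}.
$$

In this identity $c_p,\zeta_p$ have their limiting values. It follows from $\sum_{p\le3} c_p/(s-\zeta_p)=2s^2(s-1)/(s^4-1)$.

The endpoint $\ell$ contributes the same expression, with the same error, multiplied by $-(-1)^{j+l}D(n_j)D(n_l)\in(0,1]$. The integral in (2) is thus $\asymp j/(l-j)$. Since $\lambda_l-\lambda_j\asymp j^3(l-j)$, part (c) follows. ∎

Let $\lambda<\tilde\lambda$ be real eigenvalues of $L_1$ whose normalized eigenfunctions have inner product $\rho$. Put

$$
\Delta_0=\tilde\lambda-\lambda,\qquad a=\frac{\lambda-P}{\Delta_0},\qquad \gamma=\frac{|\rho|}{\sqrt{1-\rho^2}},\qquad\kappa=\frac k{\sqrt{\Delta_0}} .
$$

Gram–Schmidt gives an orthonormal basis of their span with $L_1e_1=\lambda e_1$ and $L_1e_2=\tilde\lambda e_2-\gamma\Delta_0e_1$. The function

$$
u=\sqrt{\frac{2\Delta_0}{\pi S}}\,\Big(q_1(\sqrt{\Delta_0}\,t)e_1(y)+q_2(\sqrt{\Delta_0}\,t)e_2(y)\Big)\sin x
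$$

satisfies $u_{xx}=-u$ and $S\|u_x\|^2=\Delta_0|q|^2$. It is therefore an exact solution of (1) if and only if

$$
\begin{aligned}
\ddot q_1+\kappa\dot q_1+(a+|q|^2)q_1&=\gamma q_2,\\
\ddot q_2+\kappa\dot q_2+(a+1+|q|^2)q_2&=0 .
\end{aligned}\tag{5}
$$

Sections 3–6 prove the following statement.

**Proposition 4.** For each $a_0\ge0$ there is $c_0>0$ such that (5) has a horseshoe whenever

$$
|a-a_0|\le c_0,\qquad 0<\gamma\le c_0,\qquad 0\le\kappa\le \frac{c_0\gamma}{\log(1/\gamma)}.
$$

The compact invariant set swept out by the horseshoe contains infinitely many periodic orbits and has entropy at least $c_0/\log(1/\gamma)$.

*Proof of Theorem 1.* Let $j$ be the least even integer with $j\ge R(1+\alpha^{1/3})$, and use the pair $\lambda_j,\lambda_{2j+1}$. By Lemma 3, $a\to1/15$ and $\gamma\to0$ as $R\to\infty$, uniformly in $\alpha$. Fix $R$ so large that the conditions on $a$ and $\gamma$ in Proposition 4 hold with $a_0=1/15$. Then, uniformly in $\alpha$,

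$$
\gamma\asymp\min(\alpha,1),\qquad \sqrt{\Delta_0}\asymp1+\alpha^{2/3},\qquad\log(1/\gamma)\asymp\log(2+1/\alpha). \tag{6}
$$

The hypothesis on $k$ gives the required bound on $\kappa$. Every compact invariant set lies in $\mathcal A$, and returning to the original time multiplies the entropy by $\sqrt{\Delta_0}$. ∎

**Remark (bending and torsion).** For a narrow deck with $P<P_*$ in a weak wind, one can use the two lowest modes of $L_1$ instead. In the variable $s=y/\ell$, the Rayleigh quotient of $\mathfrak a_1$ is comparable to that of $\ell^{-4}\|\psi_{ss}\|^2+\ell^{-2}\|\psi_s\|^2+\|\psi\|^2$. By min–max, the first three eigenvalues have orders $1,\ell^{-2},\ell^{-4}$ as $\ell\to0$. The first two eigenfunctions converge in $H^2(-1,1)$ to multiples of $1$ (bending) and $s$ (torsion), so the integral in (2) is nonzero for small $\ell$.

For small $\alpha$ these two eigenvalues remain real and simple, $\gamma\asymp\alpha$, and Proposition 4 applies. The chaotic solutions are then long, almost pure bending oscillations interrupted by sudden bursts of torsion.

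## 3. Homoclinic orbits of the integrable limit

Define $J=q_1\dot q_2-q_2\dot q_1$ and

$$
H=\tfrac12\big(|\dot q|^2+a|q|^2+q_2^2\big)+\tfrac14|q|^4,\qquad F=\dot q_2^2+\big(a+1+\tfrac12|q|^2\big)q_2^2-\tfrac12J^2 .
$$

Along (5) we have $\dot J=-q_1q_2-\gamma q_2^2-\kappa J$, and

$$
\dot H=\gamma q_2\dot q_1-\kappa|\dot q|^2,\qquad \dot F=\gamma Jq_2^2+\kappa(J^2-2\dot q_2^2). \tag{7}
$$

In this section and the next, $\gamma=\kappa=0$ and $a>-1$. Let $h>a+1$ and $b=\sqrt{h-a-1}$. Define $v$ and $w$ by

$$
\ddot v+av+2hv^3=0,\quad v(0)=0,\quad\dot v(0)=1,\qquad w(t)=b\int_0^t\frac{v^2}{1+v^2}.
$$

Thus $\dot v^2=1-av^2-hv^4$. Let $T$ be the first positive zero of $v$, so that $v(t+T)=-v(t)$. Set

$$
\omega=\frac{2\pi}T,\qquad\mu=\frac{w(T)}T,\qquad\xi=\frac\omega\mu .
$$

These are smooth positive functions of $(h,a)$.

**Lemma 5.** Let $\varsigma=\pm1$ and $\theta\in\mathbb R/4\pi\mathbb Z$. Evaluate $v,\dot v$ at $t+\theta/\omega$, and put $W=w(t+\theta/\omega)-\theta/\xi$. Then

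$$
q_1=\sqrt2\,\frac{\dot v+bv\tanh W}{1+v^2},\qquad q_2=\varsigma\sqrt2\,\frac{bv\operatorname{sech}W}{\sqrt{1+v^2}}
$$

defines a solution $Z^\theta_\varsigma=(q,\dot q)$. It has $H=h$, $F=0$ and $J=2\varsigma b\operatorname{sech}W/\sqrt{1+v^2}$.

*Proof.* The formulas come from a Darboux transformation, but can be checked directly. Let $\tilde J$ be the claimed value of $J$, and put $X=q_1/\sqrt2$ and $B=bv\tanh W$. Then

$$
q_2=v\tilde J/\sqrt2,\qquad\dot v=(1+v^2)X-B,\qquad B^2=b^2v^2-\tfrac12(1+v^2)q_2^2 .
$$

The first integral of $v$ becomes

$$
(1+v^2)X^2-2BX=1-hv^2+\tfrac12q_2^2 .
$$

Differentiating the definitions and using this identity gives

$$
\dot{\tilde J}=-vX\tilde J,\quad \dot q_2=\frac{\tilde J(X-B)}{\sqrt2},\quad v\dot X=X^2-BX-1,\quad v\dot B=B\dot v+\tfrac12v^2q_2^2 .
$$

Hence $J=\tilde J(X^2-BX-v\dot X)=\tilde J$, and

$$
v^2\ddot q_2=q_2\big[v\dot X-v\dot B-v^2X(X-B)\big]=-v^2(a+1+|q|^2)q_2 .
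$$

This is the second equation of (5). The first follows from $\dot J=-q_1q_2$. The values of $H$ and $F$ are read off at a zero of $v$. ∎

As $t\to\pm\infty$, $q_2$ tends to zero and $q_1$ approaches $\sqrt2(\dot v\pm bv)/(1+v^2)$. These limits solve $\ddot q_1+aq_1+q_1^3=0$ with energy $h$. Each has exactly one zero between consecutive zeros of $v$, since $(\dot v/v)^{\displaystyle\cdot}=-(1+hv^4)/v^2$. So the periodic orbit

$$
\Gamma=\{q_2=\dot q_2=0,\ H=h\}
$$

has minimal period $2T$.

The difference $W-\mu t$ is a periodic function of $\omega t+\theta$. Hence $Z^\theta_\varsigma(t)$ is a smooth function of $(\omega t+\theta,e^{\mu t})$ up to $e^{\mu t}=0$, and likewise at $t=+\infty$. The leading terms of $q_2$ at the two ends solve the linearization

$$
\ddot q_2+(a+1+q_1^2)q_2=0 \tag{8}
$$

along $\Gamma$. The Floquet multipliers of (8) are therefore $e^{\pm2\mu T}$.

**Coordinates near $\Gamma$.** Replace $(q_1,\dot q_1)$ by the Duffing energy $e=\frac12\dot q_1^2+\frac a2q_1^2+\frac14q_1^4$ and an angle $\varphi\in\mathbb R/4\pi\mathbb Z$ that has speed $\omega(e,a)$ under the Duffing flow. Replace $(q_2,\dot q_2)$ by linear Floquet coordinates in which (8) reads

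$$
\dot p_u=\mu(e,a)p_u,\qquad \dot p_s=-\mu(e,a)p_s .
$$

Their coefficients are smooth in $(\varphi,e,a)$.

The function $F_2=F-\frac12q_2^4$ is a nonzero quadratic first integral of (8) with periodic coefficients. After rescaling $p_s$, it follows that

$$
F=p_up_s+\tfrac12q_2^4. \tag{9}
$$

The form $F_2+\frac12J^2$ is positive definite in $(q_2,\dot q_2)$. So the linear function $J$ does not vanish on $\{p_up_s\le0\}\setminus\{0\}$. After changing the signs of both coordinates if necessary, $J=J_up_u-J_sp_s$ with $J_u,J_s>0$.

Since $J$ has the sign $\varsigma$ along $Z^\theta_\varsigma$, we obtain

$$
\begin{aligned}
t\to-\infty:&\quad\varphi=\omega t+\theta+\varphi_u+o(1),&&p_u\sim\varsigma c_ue^{\mu t},&&p_s=o(p_u),\\
t\to+\infty:&\quad\varphi=\omega t+\theta+\varphi_s+o(1),&&p_s\sim-\varsigma c_se^{-\mu t},&&p_u=o(p_s).
\end{aligned}\tag{10}
$$

The constants $c_u,c_s>0$ and $\varphi_u,\varphi_s$ do not depend on $\theta$ or $\varsigma$. There are three consequences.

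- The map $(\varsigma,\theta,t)\mapsto Z^\theta_\varsigma(t)$ is an injective immersion.
- Its image is the whole unstable manifold of $\Gamma$, with $\Gamma$ removed. Indeed, that manifold is locally a graph over $(\varphi,p_u)$.
- The differentials $dH$ and $dF$ are independent along these orbits. This holds near $\Gamma$ by (9), and is preserved by the flow.

## 4. Two Melnikov functions

Integrating along $Z^\theta_+$, define

$$
M(\theta)=\int_{\mathbb R}Jq_2^2\,dt>0,\qquad G(\theta)=\int_{\mathbb R}q_2\dot q_1\,dt=-\frac12\int_{\mathbb R}J\,dt .
$$

Along $Z_-^\theta$ both integrals change sign. By (7), they measure the effect of the wind on $F$ and $H$ during one burst. The key fact is that $G$ is not an affine function of $M$.

**Lemma 6.** The functions $M$ and $G$ are smooth, even and $2\pi$-periodic. For fixed $a$ and $h\to\infty$, we have $\xi\to\infty$ and, uniformly in $\theta$,

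$$
\frac{\xi M'}M=o(1),\qquad M'=-m_1\sin\theta\,(1+o(1)),\qquad \varrho:=\frac{G'}{M'}=\varrho_0+\varrho_1(\cos\theta+o(1)).
$$

The numbers $m_1,\varrho_0,\varrho_1$ do not depend on $\theta$, and $m_1\varrho_1\ne0$ for large $h$.

*Proof.* Use $s=\xi w$ as the variable. Then $v^2$ is an even $2\pi$-periodic function of $s$, and

$$
M=\frac{4b^2}\xi\int_{\mathbb R}\operatorname{sech}^3\Big(\frac{s-\theta}\xi\Big)\frac{ds}{\sqrt{1+v^2}},\qquad
G=-\frac1\xi\int_{\mathbb R}\operatorname{sech}\Big(\frac{s-\theta}\xi\Big)\frac{\sqrt{1+v^2}}{v^2}\,ds .
$$

The singularities of $v^{-2}$ are of type $|s|^{-2/3}$, hence integrable. Let $C_n$ and $D_n$ be the Fourier coefficients in $s$ of $(1+v^2)^{-1/2}$ and $v^{-2}\sqrt{1+v^2}$. The Fourier transform of $\operatorname{sech}$ and the identity $2\operatorname{sech}^3=\operatorname{sech}-\operatorname{sech}''$ give

$$
M=2\pi b^2\sum_{n\in\mathbb Z}\frac{(1+n^2\xi^2)C_n}{\cosh(\pi n\xi/2)}e^{in\theta},\qquad
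G=-\pi\sum_{n\in\mathbb Z}\frac{D_n}{\cosh(\pi n\xi/2)}e^{in\theta}. \tag{11}
$$

As $h\to\infty$, the function $h^{1/4}v(h^{-1/4}t)$ converges to the solution $V$ of $\ddot V=-2V^3$ with $V(0)=0$ and $\dot V(0)=1$. In particular $\xi\asymp h^{1/4}$. In the limit $ds=\beta V^2dt$, with $\beta>0$ chosen so that $s=\pi$ at the first maximum of $V$.

Write $U(s)=V^2$. Expressing the Fourier coefficients as integrals in time, we find that $C_0\to1$ and, for $n\ge1$,

$$
h^{1/2}C_n\to c_n:=-\frac1{2\pi}\int_0^\pi U\cos ns\,ds,\qquad h^{-1/2}D_n\to d_n:=\frac1\pi\int_0^\pi \frac{\cos ns}{U}\,ds .
$$

The left sides are bounded uniformly in $n$ and large $h$.

We claim that

$$
c_1>0,\qquad d_1>0,\qquad \frac{d_2}{d_1}<1<\frac{4c_2}{c_1}. \tag{12}
$$

Since $\dot V^2=1-V^4$, on $(0,\pi)$ we have

$$
U'=\frac{2\dot V}{\beta V}>0,\qquad U''=-\frac2{\beta^2}(1+U^{-2}),\qquad U'''>0 .
$$

Also $U'(\pi)=0$, and $U\asymp s^{2/3}$ near $0$. Integration by parts gives $c_1,d_1>0$.

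Let $\eta=\sin s\,(1-\cos s)$, which is positive on $(0,\pi)$. Then $\eta'=\cos s-\cos2s$ and $\eta'''=4\cos2s-\cos s$. Integrating by parts once and three times respectively,

$$
d_1-d_2=\frac1\pi\int_0^\pi\frac{U'}{U^2}\,\eta\,ds>0,\qquad 4c_2-c_1=\frac1{2\pi}\int_0^\pi U'''\eta\,ds>0 .
$$

The boundary terms vanish because $\eta=O(s^3)$ at $0$ and $\eta=\eta''=U'=0$ at $\pi$. This proves (12).

Finally, write $M=\sum_{n\ge0}m_n\cos n\theta$ and $G=\sum_{n\ge0}g_n\cos n\theta$, and let $\epsilon=e^{-\pi\xi/2}$. For large $h$ we have $m_1g_1\neq0$. By (11) and $|\sin n\theta|\le n|\sin\theta|$,

$$
M'=-m_1\sin\theta\Big[1+4\epsilon\,\frac{4c_2}{c_1}\cos\theta+o(\epsilon)\Big],\qquad
G'=-g_1\sin\theta\Big[1+4\epsilon\,\frac{d_2}{d_1}\cos\theta+o(\epsilon)\Big].
$$

Moreover $M'/M=O(\xi^2\epsilon)$. The lemma follows from (12). ∎

## 5. From one burst to the next

Fix $a_0\ge0$ and a large $h$ with $\partial_h\xi(h,a_0)>0$. Arbitrarily large such $h$ exist, since $\xi\to\infty$. Unless arguments are displayed, the objects of Sections 3 and 4 now refer to $(h,a_0)$. The functions $H,F$ and the coordinates near $\Gamma$ are taken at the actual value of $a$.

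Put $\Lambda=\log(1/\gamma)$ and consider the limit

$$
a\to a_0,\qquad\gamma\to0^+,\qquad\kappa\Lambda/\gamma\to0 . \tag{13}
$$

Choose a hypersurface $\Sigma_\varsigma$ through the circle $\{Z_\varsigma^\theta(0)\}$, transverse to the flow, and extend $\theta$ smoothly to it. Near the circle, $(\theta,H,F)$ are coordinates on $\Sigma_\varsigma$. With integrals taken along $Z^\theta_\varsigma$, set

$$
f=\frac F\gamma-\int_{-\infty}^0Jq_2^2\,dt,\qquad E=H-\gamma\int_{-\infty}^0q_2\dot q_1\,dt,
$$

$$
\chi=\xi(E,a)\log\frac{c_uc_s}\gamma+\varphi_s-\varphi_u-4\pi n .
$$

The integer $n=n(a,\gamma)$ is chosen so that $\chi\in[0,4\pi)$ when $E=h$. In the limit (13), $(\theta,f,\chi)$ are coordinates on any fixed bounded range, and on that range $E=h+O(1/\Lambda)$. Put $\varepsilon=\gamma\Lambda\,\partial_h\xi>0$.

**Lemma 7.** Fix a compact set of coordinates $(\theta,f,\chi)$ on $\Sigma_\varsigma$ on which $\bar f=f+\varsigma M(\theta)>0$. In the limit (13), orbits starting there meet $\Sigma_{-\varsigma}$ at a time $\Lambda/\mu(h,a)+O(1)$ that depends continuously on the initial point. Uniformly on the compact set, the coordinates on arrival are

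$$
\Big(\theta+\chi-\xi\log\bar f+o(1),\quad\bar f+o(1),\quad\chi+\varepsilon\big(\varsigma G(\theta)+o(1)\big)\Big).
$$

*Proof.* It suffices to treat a sequence of parameters and a convergent sequence of initial coordinates. Write $\omega_E=\omega(E,a)$ and $\mu_E=\mu(E,a)$, and put

$$
t_*=\frac1{\mu_E}\log\frac{c_uc_s}{\gamma\bar f},\qquad\bar\theta=\theta+\chi-\xi\log\bar f .
$$

By (7), the orbit stays bounded on $[0,2t_*]$, and $H=E+O(\gamma\Lambda)$ there.

Near $\Gamma$ put $r=|p_u|+|p_s|$ and $R=r^2+\gamma\Lambda$. Since $e=H+O(r^2)$, the equations give

$$
\dot\varphi=\omega_E+O(R),\qquad\dot p_u=\mu_Ep_u+O(rR),\qquad\dot p_s=-\mu_Ep_s+O(rR). \tag{14}
$$

Fix a large $\tau$. We write $o_\tau$ for a quantity whose absolute value has an upper limit, along the sequence, that tends to zero as $\tau\to\infty$.

*Entering a neighbourhood of $\Gamma$.* On $[0,\tau]$ the orbit converges to $Z_\varsigma^\theta$, so (10) describes it at time $\tau$. Let $\delta=4(c_u+c_s)e^{-\mu\tau}$. Let $[\tau,t_1]$ be the maximal interval with $t_1\le t_*-\tau$ on which $r\le\delta$. On this interval,

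$$
\frac d{dt}\big(|p_u|-|p_s|\big)\ge\frac\mu2\,r\quad\text{almost everywhere}. \tag{15}
$$

Hence $\int r\,dt\le4\delta/\mu$. Since $\gamma\Lambda^2\to0$, we also have $\int R\,dt=o_\tau$. By (7), $|\dot F|+|\dot H|\le C(\gamma r+\kappa)$, and $\kappa\Lambda=o(\gamma)$. So throughout $[\tau,t_1]$,

$$
F=\gamma(\bar f+o_\tau),\qquad H=E+\gamma(\varsigma G(\theta)+o_\tau),\qquad\varphi=\omega_Et+\theta+\varphi_s+o_\tau. \tag{16}
$$

*Passing $\Gamma$.* As long as $|p_u|\le|p_s|$, integrating the equation for $\log|p_s|$ gives

$$
p_s=-\varsigma c_se^{-\mu_Et}(1+o_\tau).
$$

During this stage $r<\delta$. The stage cannot last until $t_*-\tau$, for then (9) would give $F=O(\gamma^2)$, contrary to (16).

So $|p_u|=|p_s|$ at some time $t_0<t_1$. At that time (9) and (16) give $p_up_s=\gamma\bar f(1+o_\tau)$. Thus, at $t=t_0$,

$$
p_u=-\varsigma c_ue^{\mu_E(t-t_*)}(1+o_\tau). \tag{17}
$$

By (15), $|p_s|\le|p_u|$ after $t_0$. Integrating the equation for $\log|p_u|$ extends (17) to $[t_0,t_1]$. Hence $r<\delta$ on this interval, and $t_1=t_*-\tau$. By (16) and the definition of $\chi$,

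$$
\varphi(t_*-\tau)=-\omega\tau+\bar\theta+\varphi_u+o_\tau \pmod{4\pi}.
$$

*Leaving the neighbourhood.* Shift the orbits in time by $t_*$. Any subsequential limit is an unperturbed solution that tends to $\Gamma$ as $t\to-\infty$. It has the asymptotics (10) of $Z^{\bar\theta}_{-\varsigma}$, so it equals $Z^{\bar\theta}_{-\varsigma}$. By transversality there is a locally unique intersection with $\Sigma_{-\varsigma}$ at time $t_*+o(1)$, continuous in the initial point.

Integrate (7) from $t_*-\tau$ to this intersection and let $\tau\to\infty$. The contributions are exactly the integrals subtracted in the definitions of $f$ and $E$. So the new values are $\bar f+o(1)$ and $E+\gamma(\varsigma G(\theta)+o(1))$. The formula for the new $\chi$ follows. ∎

## 6. The horseshoe

For fixed $\chi$, iterate the limiting map from $(\theta_0,f_0)$ on $\Sigma_+$, using real-valued angles:

$$
f_{i+1}=f_i+(-1)^iM(\theta_i),\qquad\theta_{i+1}=\theta_i+\chi-\xi\log f_{i+1}.
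$$

The work of the wind over four bursts is measured by

$$
\mathcal G=G(\theta_0)-G(\theta_1)+G(\theta_2)-G(\theta_3).
$$

**Lemma 8.** If $h$ was chosen large enough, there are an interval $I=[\chi_-,\chi_+]$ and a smooth function $\theta_*$ on $I$ with the following properties at $(\theta_0,f_0)=(\theta_*(\chi),0)$:

$$
f_1,f_2,f_3>0,\qquad f_4=0,\qquad\partial_{\theta_0}f_4\ne0,\qquad\mathcal G|_{\chi_-}>0>\mathcal G|_{\chi_+}.
$$

*Proof.* Put $\Theta(\theta)=2\theta-\xi\log M(\theta)$. By Lemma 6, $\Theta'\to2$ uniformly as $h\to\infty$. Define $\vartheta(\chi)$ and $\tilde\vartheta(\chi)$ by

$$
\Theta(\vartheta)=-\chi,\qquad\Theta(\tilde\vartheta)=2\pi-\chi .
$$

As $h\to\infty$, we have $\tilde\vartheta=\vartheta+\pi+o(1)$ and

$$
\varrho(\vartheta)-\varrho(\tilde\vartheta)=2\varrho_1(\cos\vartheta+o(1)). \tag{18}
$$

Consider the two $\chi$-intervals on which $\vartheta$ runs through $[\frac\pi4,\frac{3\pi}4]$ and $[\frac{5\pi}4,\frac{7\pi}4]$. The expression (18) has opposite signs at the ends of each, and the order of the signs differs between them. Let $I$ be the one for which (18) is positive at the left end. On $I$, both $M'(\vartheta)$ and $M'(\tilde\vartheta)$ are nonzero. From now on $h$ is fixed.

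Two bursts change $f$ into

$$
\mathcal D(\theta,f)=f+M(\theta)-M(\theta^+),\qquad\theta^+=\theta+\chi-\xi\log(f+M(\theta)).
$$

If $f=0$ and $\theta\in\{\vartheta,\tilde\vartheta\}$, then $\theta^+=-\theta$ modulo $2\pi$. Since $M$ is even, at these points

$$
\mathcal D=0,\qquad\partial_\theta\mathcal D=M'(\theta)\Theta'(\theta)\neq0 .
$$

For small $t$ we can therefore solve $\mathcal D(\theta_0,0)=t$ for $\theta_0(t,\chi)$ near $\vartheta$. We can also solve $\mathcal D(\beta,t)=0$ for $\beta(t,\chi)$ near $\tilde\vartheta$.

For $t>0$ the two pairs of bursts join into one orbit, with $f_2=t$ and $f_4=0$, provided that

$$
\theta_1(t,\chi)+\chi-\xi\log t-\beta(t,\chi)=4\pi j,\qquad j\in\mathbb Z .
$$

The $t$-derivative of the left side is $-\xi/t+O(1)$. For each large $j$ there is thus a smooth solution $t_j(\chi)$, and $t_j\to0$ uniformly on $I$. Since this derivative is nonzero, $\partial_{\theta_0}f_4\neq0$ along the solution.

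On this orbit $M(\theta_0)-M(\theta_1)=t_j$ and $M(\theta_2)-M(\theta_3)=-t_j$. Modulo $2\pi$, both $\theta_0$ and $-\theta_1$ tend to $\vartheta$, while $\theta_2$ and $-\theta_3$ tend to $\tilde\vartheta$. Evenness and Cauchy's mean value theorem give

$$
\mathcal G=t_j\big(\varrho(\vartheta)-\varrho(\tilde\vartheta)+o(1)\big)\qquad(j\to\infty).
$$

Fix a large $j$ and put $\theta_*(\chi)=\theta_0(t_j(\chi),\chi)$. ∎

*Proof of Proposition 4.* Write $\hat\theta=\theta-\theta_*(\chi)$. Choose $\delta\in(0,1)$ and then $\eta>0$ so small that the following hold on the box

$$
\mathcal B=\{|\hat\theta|\le\delta,\ |f|\le\eta,\ \chi\in I\}\subset\Sigma_+ :
$$

- $f_1,f_2,f_3>0$ and $\partial_\theta f_4\ne0$;
- $f_4$ has opposite signs on the faces $\hat\theta=\pm\delta$;
- $\mathcal G>0$ on the face $\chi=\chi_-$, and $\mathcal G<0$ on the face $\chi=\chi_+$.

Where $f_4>0$, put $\Psi=\theta_3+\chi-\xi\log f_4-\theta_*(\chi)$. For fixed $(f,\chi)$, this function is strictly monotone in $\theta$ where $f_4$ is small. It tends to $+\infty$ as $f_4\to0^+$. Hence for large $j$ the sets

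$$
\mathcal B_j=\{z\in\mathcal B:\ f_4>0,\ |\Psi-4\pi j|\le2\}
$$

are disjoint and compact, and $f_4<\eta/2$ on them. The map $(\Psi-4\pi j,f,\chi)$ is a homeomorphism from $\mathcal B_j$ onto $[-2,2]\times[-\eta,\eta]\times I$. Fix two such values of $j$. None of these choices depends on $a,\gamma,\kappa$.

Now take the limit (13). Four applications of Lemma 7 give a continuous map $\Pi$ from the two sets $\mathcal B_j$ into $\Sigma_+$. It is defined by the flow, with flight time $4\Lambda/\mu(h,a)+O(1)$. On $\mathcal B_j$,

$$
\chi\circ\Pi=\chi+\varepsilon(\mathcal G+o(1)),\qquad f\circ\Pi=f_4+o(1),\qquad\hat\theta\circ\Pi=\Psi-4\pi j+o(1).
$$

The signs of $\mathcal G$ near the two $\chi$-faces ensure that $\chi\circ\Pi\in I$. Also $|f\circ\Pi|<\eta$.

The map $\Pi$ is injective. Indeed, two points with the same image lie on one orbit, at a bounded time distance. A limiting homoclinic orbit meets the circle $\{Z_+^\theta(0)\}$ only once, so this distance tends to zero. By transversality it is zero.

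Let $(j_i)_{i\in\mathbb Z/p}$ be a periodic word in the two symbols. On the cube $\prod_i\mathcal B_{j_i}$, consider the $3p$ functions

$$
\hat\theta(\Pi z_i)-\hat\theta(z_{i+1}),\qquad f(z_i)-f(\Pi z_{i-1}),\qquad\chi(z_i)-\chi(\Pi z_{i-1}).
$$

Associate them with the coordinates $\Psi(z_i)$, $f(z_i)$ and $\chi(z_i)$ respectively. Each function is nonpositive on the lower face of its coordinate and nonnegative on the upper face. By the Poincaré–Miranda theorem they have a common zero. This is a periodic orbit of $\Pi$ with the prescribed itinerary.

Let $K$ be the compact set of points having a full $\Pi$-orbit in the union of the two sets $\mathcal B_j$. The itinerary map on $K$ is continuous. Its image is closed and contains all periodic sequences, so it is onto. Thus $K$ is a horseshoe.

Since $K$ is a compact subset of a transversal, the times between visits to $K$ are bounded below. Each periodic orbit of the flow therefore meets $K$ finitely often, and there are infinitely many such orbits. For the same reason, the natural map from the suspension of $\Pi|_K$ to phase space is boundedly finite-to-one, so it preserves entropy. By Abramov's formula, the entropy of the flow is at least $\log2/(C\Lambda)$. ∎

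## 7. Limit cycles: proof of Theorem 2

Return to a pair of eigenvalues as in Section 2, and put

$$
p=\tfrac12(\lambda+\tilde\lambda)-P,\qquad d=\tfrac12\Delta_0\sqrt{1+\gamma^2},\qquad g=\tfrac12\gamma\Delta_0 .
$$

Split the matrix of $L_1-P$ on their span into symmetric and antisymmetric parts. After an orthogonal change of basis, the subsystem in the original time becomes

$$
\ddot z+k\dot z+(p+|z|^2)z+d\bar z=igz,\qquad z\in\mathbb C,\quad |z|^2=S\|u_x\|^2 . \tag{19}
$$

With $\Omega_0=g/k$ and $z(t)=\Omega_0Z(\Omega_0t)$, this reads

$$
Z''+|Z|^2Z+\hat pZ+\hat d\bar Z+\epsilon(Z'-iZ)=0,\qquad(\hat p,\hat d,\epsilon)=\Omega_0^{-2}(p,d,g). \tag{20}
$$

**Lemma 9.** For small $(\hat p,\hat d,\epsilon)$, equation (20) has a periodic solution that depends smoothly on the parameters and equals $e^{it}$ when they vanish. If $\epsilon>0$, its three nontrivial Floquet multipliers lie inside the unit circle.

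*Proof.* Let $\mathcal E$ be the energy of the system with $\epsilon=0$. Along (20),

$$
\mathcal E'=\epsilon\big(\operatorname{Im}(\bar ZZ')-|Z'|^2\big).
$$

On the section $\arg Z=0$, use the coordinates $X=(|Z|,|Z|')$ and $\mathcal E$. The return map has the form

$$
(X,\mathcal E)\mapsto(\mathcal P,\ \mathcal E+\epsilon\mathcal W),
$$

where $\mathcal P$ and $\mathcal W$ are smooth in $(X,\mathcal E)$ and the parameters.

At zero parameters, the solutions $re^{irt}$ give a curve of fixed points. On it $\mathcal E=\frac34r^4$ and $\mathcal W=2\pi r^2(1-r)$. Their radial frequency is $\sqrt6\,r$, so $\partial_X\mathcal P$ has the nonreal eigenvalues $e^{\pm2\pi i\sqrt6}$. The implicit function theorem therefore solves $\mathcal P=X$, $\mathcal W=0$ near $r=1$.

The multiplier $\rho$ near $1$ satisfies

$$
\rho-1=\epsilon\big(\partial_{\mathcal E}\mathcal W+\partial_X\mathcal W\,(\rho-\partial_X\mathcal P)^{-1}\partial_{\mathcal E}\mathcal P\big)=\epsilon\big(-\tfrac{2\pi}3+o(1)\big).
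$$

By Liouville's formula, the product of the three multipliers is $1-(4\pi+o(1))\epsilon$. The other two are complex conjugates, so their squared modulus is $1-(\frac{10\pi}3+o(1))\epsilon$. ∎

*Proof of Theorem 2(a).* For the pair used in Theorem 1, we have $|p|+d+g\le C\Delta_0$. The parameters of (20) are therefore $O(k^2/(\gamma^2\Delta_0))$. By (6), $\gamma\sqrt{\Delta_0}\asymp\min(\alpha,\alpha^{2/3})$, and Lemma 9 applies. ∎

*Proof of Theorem 2(b).* Fix $\alpha$ and use the pair $\lambda_j,\lambda_{j+1}$. By Lemma 3, $\gamma\to0$ and $g\asymp j$ as $j\to\infty$, and consecutive spectral gaps have ratio tending to $1$. Fix $j$ so large that $g>2C_\alpha$ and every other eigenvalue $\lambda$ of $L_1$ satisfies

$$
|\operatorname{Re}\lambda-P-p|\ge\tfrac52d. \tag{21}
$$

We show that the cycle of Lemma 9 is stable in $\mathcal H$ for small $k$. Different $j$ give different cycles, so this proves the theorem.

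*Step 1: the tension along the cycle.* Let $\Omega$ be the frequency of the cycle, and put $s=\Omega t$ and $\delta=\Omega^{-2}$. By Lemma 9, $k\Omega\to g$ as $k\to0$. Moreover $z=\Omega e^{is}(1+\delta\zeta_k(s))$, where the $2\pi$-periodic functions $\zeta_k$ converge smoothly to some $\zeta$.

Put $N_k=p+|z|^2-\Omega^2$. Then $N_k\to N=p+2\operatorname{Re}\zeta$, and (19) gives

$$
\zeta''+2i\zeta'+N+de^{-2is}=0 .
$$

So $N$ has mean zero. Eliminating $\operatorname{Im}\zeta$ gives $N'''+6N'=8d\sin2s$. Therefore

$$
N=-2d\cos2s .
$$

*Step 2: the other modes decay.* Let $\lambda$ be an eigenvalue of some $L_m$, excluding the chosen pair when $m=1$. We claim that for small $k$, independently of $m$ and $\lambda$, all solutions of

$$
\ddot\phi+k\dot\phi+\big(\lambda+m^2(|z|^2-P)\big)\phi=0 \tag{22}
$$

decay exponentially. The substitution $\phi=e^{-kt/2}w(s)$ gives

$$
w''+\big(\nu^2+\delta m^2N_k+i\delta\operatorname{Im}\lambda\big)w=0,
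$$

where

$$
\nu^2=m^2+\delta\big(\operatorname{Re}\lambda-m^2(p+P)-k^2/4\big).
$$

By Lemma 3(a), $\nu\ge m(1-o(1))$ and $|\operatorname{Im}\lambda|/\nu\le C_\alpha+o(1)$.

The damping rate in the variable $s$ is $k/(2\Omega)=(g/2+o(1))\delta$. It therefore suffices to show that $w$ grows at a rate at most $(C_\alpha+o(1))\delta$ along every sequence $(k,m,\lambda)$ with $k\to0$. After passing to a subsequence, there are three cases.

*Case $\nu\to\infty$.* Put $Q=\nu^2+\delta m^2N_k=\nu^2(1+O(\delta))$, $A=Q^{1/4}w$ and $B=Q^{-1/2}A'$. Since $Q'/Q$ and $Q''/Q$ are $O(\delta)$,

$$
A'=\sqrt Q\,B,\qquad B'=-\sqrt Q\,A+Q^{-1/2}\big(O(\delta)-i\delta\operatorname{Im}\lambda\big)A .
$$

Differentiating $|A|^2+|B|^2$ gives the required bound.

*Case $\nu\to\nu_0\in(1,\infty)$.* Now $m$ is bounded. The variables $X_\pm=w'\pm i\nu w$ satisfy

$$
X_\pm'=\pm i\nu X_\pm+\frac{i\delta}{2\nu}\big(i\operatorname{Im}\lambda-2m^2d\cos2s+o(1)\big)(X_+-X_-).
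$$

A periodic linear change of variables $\mathrm{Id}+O(\delta)$ removes the off-diagonal and mean-zero terms, up to $o(\delta)$. The divisors involved are $2$, $2\nu$ and $2\nu\pm2$, which stay away from zero. The remaining growth rate is at most $\delta|\operatorname{Im}\lambda|/(2\nu)+o(\delta)$.

*Case $\nu\to1$.* Now $m=1$. Use the same change of variables, but retain the two terms with divisor $2\nu-2$. In the variables $e^{\mp is}X_\pm$, the coefficient matrix is

$$
i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\mathsf H,\qquad\mathsf H=\begin{pmatrix}\nu-1&\delta d/2\\\delta d/2&\nu-1\end{pmatrix},
$$

plus a remainder of norm at most $\delta(C_\alpha/2+o(1))$. The main term preserves the Hermitian form $\mathsf H$. By (21), $|\nu-1|\ge\delta d$, so this form is definite with condition number at most $3$. The growth rate is thus at most $\sqrt3\,\delta(C_\alpha/2+o(1))$. This proves the claim.

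*Step 3: stability in $\mathcal H$.* Let $u$ be the cycle and $T_0$ its period. The linearization of (1) along $u$ is

$$
w_{tt}+kw_t+\mathcal Lw-(|z|^2-P)w_{xx}=2S(u_x,w_x)u_{xx}. \tag{23}
$$

Split $\mathcal H$ into the four-dimensional invariant subspace and the complement defined by the Riesz projection of $L_1$ for $\{\lambda_j,\lambda_{j+1}\}$. The right side of (23) lies in the span of the chosen modes, so the monodromy operator is triangular. Lemma 9 treats its finite-dimensional diagonal block. The other diagonal block is the restriction to the complement of the monodromy operator $\mathcal U$ of (23) with zero right side.

For a solution of the latter equation, put $\tilde w=e^{kt/2}w$. Give $H^2_*$ the plate energy norm. Then

$$
\frac d{dt}\Big(\|\tilde w_t\|^2+\|\tilde w\|_{H^2_*}^2+(|z|^2-P)\|\tilde w_x\|^2\Big)=O\big(\|\tilde w\|_{H^1}^2+\|\tilde w\|_{H^1}\|\tilde w_t\|\big).
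$$

If the initial data tend weakly to zero, then $\|\tilde w(t)\|_{H^1}\to0$ boundedly on $[0,T_0]$. It follows that $\mathcal U^*\mathcal U-e^{-kT_0}\mathrm{Id}$ is compact. So the essential spectral radius of $\mathcal U$ is at most $e^{-kT_0/2}<1$.

Suppose that the restriction of $\mathcal U$ to the complement had spectrum of modulus at least $1$. It would then have such an eigenvalue, with a finite-dimensional eigenspace. The projections onto $\sin mx$ and the resolvent of $\mathcal L$ commute with $\mathcal U$, so they preserve this eigenspace. The eigenspace therefore contains nonzero data whose two components lie in $\ker(L_m-\lambda)\sin mx$, for some $(m,\lambda)$ covered by Step 2. This gives a nondecaying solution of (22), a contradiction.

Thus $1$ is a simple multiplier, and the rest of the monodromy spectrum lies in a disc of radius less than $1$. The nonlinearity of (1) is a continuous polynomial from $H^2_*$ to $L^2$, so $\mathcal S_{T_0}$ is smooth. The cycle is a circle of fixed points of this map. In tubular coordinates with an adapted norm, $\mathcal S_{T_0}$ contracts the normal component and changes the phase by at most a constant times that component. Nearby orbits therefore converge exponentially to the cycle. ∎
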